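\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CX}{\mathcal X}
\newcommand{\sub}{\subseteq}

\title{Decomposition of definable groups in arbitrary structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in any first-order structure, a group internal to a product of orthogonal sets is a product of subsets internal to the single sets. After passing to a subgroup of finite index, the factors can be chosen to commute. Berarducci, Eleftheriou and Mamino had obtained the first statement for o-minimal structures. As a consequence we settle a conjecture that goes back to Hrushovski: up to finite index, every group interpretable in a disjoint union of structures is the quotient of a direct product of locally definable groups in the single structures by a discrete central subgroup. The passage to finite index cannot be avoided. We also show that groups of finite burden factor uniquely into orthogonal indecomposable sets.
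\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which groups are interpretable in the disjoint union of structures $\CX_1,\dots,\CX_n$? Direct products are not the only examples. The quotient of the product of two unrelated copies of $(\R,+,<)$ by a generic lattice is a definable torus, and none of its infinite definable subgroups lives in a single copy \cite[Example 1.2]{BM}. Following a suggestion made by Hrushovski in 2013, Berarducci, Eleftheriou and Mamino \cite{BEM} stated the conjecture that this example is typical: every such group should have the form $(G_1\times\dots\times G_n)/\Gamma$, with $G_i$ locally definable in $\CX_i$ and $\Gamma$ discrete. They proved this for abelian groups when all the $\CX_i$ are o-minimal.

We settle the conjecture for all groups and all structures. Read literally it is false, even in the o-minimal case (Example \ref{exa:index}), but the only obstruction is one of finite index.

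\begin{thm*}[\ref{thm:lattice}]
Let $G$ be a group interpretable in the disjoint union of arbitrary structures $\CX_1,\dots,\CX_n$. Then $G$ has a definable normal subgroup $G_0$ of finite index such that
\[G_0\cong (G_1\times\dots\times G_n)/\Gamma,\]
where $G_i$ is a locally definable group in $\CX_i$ and $\Gamma$ is discrete, central and finitely generated. If $G$ is abelian, we can take $G_0=G$. In all cases, $G$ itself is the quotient, by a discrete normal subgroup, of a finite index subgroup of a product of locally definable groups in the $\CX_i$.
\end{thm*}

This rests on a result about orthogonal sets. Definable sets $X_1,\dots,X_n$ are \emph{orthogonal} if each definable subset of each product $X_1^{k_1}\times\dots\times X_n^{k_n}$ is a finite union of \emph{boxes}, that is, of sets $U_1\times\dots\times U_n$ with $U_i\sub X_i^{k_i}$ definable. A set is \emph{internal} to $X$ if it is the image of a power of $X$ under a definable map.

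\begin{thm*}[\ref{thm:main}]
Let $X_1,\dots,X_n$ be orthogonal sets in an arbitrary structure, and let $G$ be an interpretable group internal to $X_1\times\dots\times X_n$. Then
\[G=A_1\cdots A_n\]
for some definable subsets $A_i$ internal to $X_i$. Moreover, there are conjugation invariant subsets $S_i$, internal to $X_i$ and commuting with each other, whose product $S_1\cdots S_n$ is a subgroup of finite index.
\end{thm*}

For o-minimal structures the first assertion is \cite[Theorem 8.4]{BEM}, whose proof goes through compact domination and the structure theory of o-minimal groups. Whether it holds in general is Question 1 of that paper.

Our proof is combinatorial. We show that every definable map $f\colon X\times Y\to G$, where $X,Y$ are orthogonal and $G$ is internal to $X\times Y$, is piecewise of the form $a(x)b(y)$. To see this we look at long products $f(x_1,y_1)\cdots f(x_m,y_m)$. However long they are, they belong to $G$, so the equation $g_1^{-1}g_2=g_3^{-1}g_4$ between four of them is governed by a number of boxes independent of $m$. If $f$ were not piecewise a product, cancellation of common initial segments would force this number to grow with $m$.

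The last result concerns factorizations that do not refer to given sets $X_i$. Following \cite{BEM}, a definable set $Z$ is \textbf{indecomposable} if, for orthogonal $X$ and $Y$, it can be internal to $X\times Y$ only by being internal to $X$ or to $Y$. It is \textbf{cohesive} if no two sets that are non-orthogonal to $Z$ are orthogonal to each other, which is a stronger condition. Groups in o-minimal structures are products of orthogonal cohesive sets \cite[Theorem 8.7]{BEM}. This fails already in finite Morley rank (Example \ref{exa:pair}), but the version with indecomposable sets holds widely.

\begin{thm*}[\ref{thm:prime}]
Every infinite interpretable group of finite burden is a product $A_1\cdots A_n$ of infinite orthogonal indecomposable subsets. The factors are unique up to order and bi-internality.
\end{thm*}

This covers groups of finite dp-rank and groups of finite SU-rank. Some finiteness assumption is needed (Example \ref{exa:infinite}), and Theorem \ref{thm:prime} gives the exact condition.

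\subsection*{Related work}
Outside o-minimality, the first assertion of Theorem \ref{thm:main} was proved in \cite[Theorem 6.1]{BEM} for compactly dominated abelian groups contained in $X_1\times\dots\times X_n$, in NIP structures. For two sorts, Berarducci and Mamino \cite{BM} found a definable normal subgroup internal to the first sort with quotient internal to the second, provided the first is superstable of finite and definable Lascar rank. Wagner \cite{Wagner} obtained a hyperdefinable such subgroup when the first sort is simple. For connected groups of finite Morley rank, Bentbib and Fr\'econ \cite{BF} decompose $G/Z(G)$ as a direct product of unidimensional groups; compare Corollary \ref{cor:centre}.

The last step in the proof of Lemma \ref{lem:grid} is a fooling set argument of the kind used in communication complexity \cite{KN}. From \cite{BEM} we take the passage from internal subsets to locally definable groups, the reason why $\Gamma$ is discrete, and the pattern of the uniqueness proof in Theorem \ref{thm:prime}.

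\subsection*{Structure of the paper}
Section \ref{sec:orth} collects preliminaries. Section \ref{sec:flat} contains the main argument, which describes definable maps into a group. The three theorems above are proved in Sections \ref{sec:dec}, \ref{sec:loc} and \ref{sec:prime}. In Section \ref{sec:questions} we review the questions of \cite{BEM}, and the appendix contains counterexamples.

\subsection*{Notation}
We fix a structure $\CM$, with no saturation assumption. ``Definable'' means definable with parameters in $\CM^{\mathrm{eq}}$, so interpretable groups count as definable. The empty set counts as internal to every set. When we speak of internality to a product, we discard the factors with a single element. If $|X|\geq2$, the $X$-internal sets include the finite sets and are closed under definable subsets and images, finite unions and finite products. We write $X^m$ for a cartesian power and $S^{(m)}$ for the set of products of $m$ elements of a subset $S$ of a group. Two subsets of a group \emph{commute} if they commute elementwise. References to \cite{BEM} follow the numbering of the arXiv version.

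\section{Orthogonality}\label{sec:orth}

We use the following properties, which hold in every structure.

\begin{fact}[{\cite[Corollaries 2.6 and 2.7, Fact 2.11, Proposition 2.13]{BEM}}]\label{fact:orth}\mbox{}
\begin{enumerate}
\item A set orthogonal to $Y$ and to $Z$ is orthogonal to $Y\times Z$. Pairwise orthogonal sets are orthogonal.
\item If $X,Y$ are orthogonal, $U$ is $X$-internal and $V$ is $Y$-internal, then $U,V$ are orthogonal.
\item For $U,V$ as in (2), a definable family of subsets of $V$ indexed by $U$ has finitely many members. In particular, a set internal to both $X$ and $Y$ is finite.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:product}
Let $D_1,\dots,D_n$ be orthogonal definable subsets of a definable group $G$.
\begin{enumerate}
\item The fibres of the product map $D_1\times\dots\times D_n\to G$ have bounded finite size.
\item If a definable set $D\sub D_1\cdots D_n$ is orthogonal to $D_j$ for all $j\neq i$, then $D\sub FD_iF$ for some finite $F\sub G$.
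\end{enumerate}
\end{lem}

\begin{proof}
(1) The relation $d_1\cdots d_n=d'_1\cdots d'_n$ is a union of, say, $k$ non-empty boxes $R_1\times\dots\times R_n$ with $R_i\sub D_i^2$. Once the other pairs are fixed, $d_i$ determines $d_i'$. So each $R_i$ is the graph of a partial function, and each fibre has at most $k$ elements.

(2) The tuples with product in $D$ form a finite union of non-empty boxes $U_1\times\dots\times U_n$. Fixing all coordinates but the $j$-th gives a definable injection $U_j\to D$. Hence $U_j$ is finite for $j\neq i$.
\end{proof}

\section{Flat rectangles}\label{sec:flat}

In this section $G$ is a definable group. For the first two theorems of the introduction it is enough to take $S=G$ in what follows. The extra generality is used in Section \ref{sec:prime}.

\begin{defn}
A non-empty definable set $S\sub G$ is \textbf{almost closed} if for every $m$ there is a finite $F\sub G$ with $S^{(m)}\sub FSF$.
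\end{defn}

\begin{defn}
Let $f\colon X\times Y\to G$ be a map, $x,x'\in X$ and $y,y'\in Y$. The rectangle $(x,x';y,y')$ is \textbf{flat} if
\begin{equation}\label{eq:flat1}
f(x,y)^{-1}f(x,y')=f(x',y)^{-1}f(x',y'),
\end{equation}
or, equivalently, if
\begin{equation}\label{eq:flat2}
f(x',y)f(x,y)^{-1}=f(x',y')f(x,y')^{-1}.
\end{equation}
\end{defn}

By \eqref{eq:flat1}, flatness is an equivalence relation in $x,x'$ when $y,y'$ are fixed. By \eqref{eq:flat2}, it is an equivalence relation in $y,y'$ when $x,x'$ are fixed.

\begin{lem}\label{lem:corner}
Let $I$ be infinite, and colour $I^m$ with finitely many colours. Then there are $x^0,x^1,\dots,x^m\in I^m$ of the same colour such that, for $1\leq s\leq m$, the tuples $x^s$ and $x^0$ differ exactly in the $s$-th coordinate.
\end{lem}

\begin{proof}
Let $r$ be the number of colours, and take $I_0\sub I$ of finite size $N>mr$. The grid $I_0^m$ has $mN^{m-1}$ lines parallel to the axes. On each of them, at most $r$ points are the only point of their colour. Since $mrN^{m-1}<N^m$, some point $x^0$ shares its colour with another point on each of the $m$ lines through it.
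\end{proof}

The next lemma is the heart of the paper.

\begin{lem}\label{lem:grid}
Let $X,Y$ be orthogonal, let $S\sub G$ be almost closed and internal to $X\times Y$, and let $f\colon X\times Y\to S$ be definable. If $I\sub X$ and $J\sub Y$ are infinite, then there is a flat rectangle $(x,x';y,y')$ with $x\neq x'$ in $I$ and $y\neq y'$ in $J$.
\end{lem}

\begin{proof}
Fix a definable surjection $\rho\colon X^l\times Y^l\to S$. For $(u_1,\dots,u_4)\in(X^l)^4$, let $\Phi(u_1,\dots,u_4)$ be the set of all $(v_1,\dots,v_4)\in(Y^l)^4$ such that
\[\rho(u_1,v_1)^{-1}\rho(u_2,v_2)=\rho(u_3,v_3)^{-1}\rho(u_4,v_4).\]
By orthogonality there are finitely many such sets. Fix $m$ larger than their number, and define $w\colon X^m\times Y^m\to G$ by
\[w(x,y)=f(x_1,y_1)f(x_2,y_2)\cdots f(x_m,y_m).\]

\smallskip
Step 1. We find a grid on which $w$ factors through $\rho$ coordinatewise. Take a finite $F$ with $S^{(m)}\sub FSF$. For each $c,d\in F$, write the definable set
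\[\{(x,u,y,v)\mid w(x,y)=c\,\rho(u,v)\,d\}\]
as a finite union of boxes $P\times Q$, where $P\sub X^m\times X^l$ and $Q\sub Y^m\times Y^l$. Let $P'\sub X^m$ and $Q'\sub Y^m$ be the projections of $P$ and $Q$. As $c,d$ and the box vary, we obtain finitely many sets $P'\times Q'$, and they cover $X^m\times Y^m$.

Colour each $x\in I^m$ by the collection of the sets $P'$ containing it, and each $y\in J^m$ by the collection of the sets $Q'$ containing it. Lemma \ref{lem:corner} gives $x^0,\dots,x^m\in I^m$ and $y^0,\dots,y^m\in J^m$. Choose $c,d$ and a corresponding box $P\times Q$ with $(x^0,y^0)\in P'\times Q'$. Then all the $x^s$ lie in $P'$ and all the $y^t$ lie in $Q'$. Pick $u^s$ and $v^t$ with $(x^s,u^s)\in P$ and $(y^t,v^t)\in Q$. Writing $w_{s,t}=w(x^s,y^t)$, we get
\[w_{s,t}=c\,\rho(u^s,v^t)\,d\qquad(0\leq s,t\leq m).\]
Put $\Phi_s=\Phi(u^0,u^0,u^s,u^s)$. Since $c$ cancels and $d$ acts by conjugation,
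\begin{equation}\label{eq:phi}
(v^0,v^t,v^0,v^t)\in\Phi_s\iff w_{0,0}^{-1}\,w_{0,t}=w_{s,0}^{-1}\,w_{s,t}.
\end{equation}

\smallskip
Step 2. By the choice of $m$, there are $1\leq s<t\leq m$ with $\Phi_s=\Phi_t$. Let
\[q=f(x^0_{t+1},y^0_{t+1})\cdots f(x^0_m,y^0_m),\]
with $q=1$ if $t=m$. For $0\leq r\leq t$, the products $w_{r,0}$ and $w_{r,t}$ have the same first $t-1$ factors, and in both of them the last $m-t$ factors multiply to $q$. Therefore
\begin{equation}\label{eq:cancel}
w_{r,0}^{-1}\,w_{r,t}=q^{-1}\,f(x^r_t,y^0_t)^{-1}f(x^r_t,y^t_t)\,q\qquad(0\leq r\leq t).
\end{equation}
Since $s\neq t$, we have $x^s_t=x^0_t$, so \eqref{eq:cancel} has the same value for $r=0$ and $r=s$. By \eqref{eq:phi}, $(v^0,v^t,v^0,v^t)$ belongs to $\Phi_s=\Phi_t$. By \eqref{eq:phi} again, \eqref{eq:cancel} has the same value for $r=0$ and $r=t$. This says that the rectangle $(x^0_t,x^t_t;y^0_t,y^t_t)$ is flat. As $x^0_t\neq x^t_t$ and $y^0_t\neq y^t_t$, we are done.
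\end{proof}

\begin{prop}\label{prop:flat}
Let $X,Y,S,f$ be as in Lemma \ref{lem:grid}. There are finite definable partitions of $X$ and $Y$ such that $(x,x';y,y')$ is flat whenever $x,x'$ lie in the same class and $y,y'$ lie in the same class.
\end{prop}

\begin{proof}
Let $E_{y,y'}$ and $E^{x,x'}$ be the equivalence relations, on $X$ and on $Y$ respectively, which express that $(x,x';y,y')$ is flat. By Fact \ref{fact:orth}(3) there are finitely many relations of each kind. Let $E_X$ be the intersection of those $E_{y,y'}$ that have finitely many classes, and define $E_Y$ in the same way from the $E^{x,x'}$. Both are definable and have finitely many classes.

Suppose that $x\,E_X\,x'$ and $y\,E_Y\,y'$, but $(x,x';y,y')$ is not flat. Then $E_{y,y'}$ separates $x$ from $x'$, so it has infinitely many classes. Let $I\sub X$ be an infinite set of pairwise $E_{y,y'}$-inequivalent elements. We have $E^{a,b}=E^{b,a}$, so by Ramsey's theorem we may shrink $I$ until $E^{a,b}$ is the same relation $E^*$ for all distinct $a,b\in I$. By the choice of $I$, the relation $E^*$ separates $y$ from $y'$, so it too has infinitely many classes. Let $J\sub Y$ be an infinite set of pairwise $E^*$-inequivalent elements. Then $I$ and $J$ contradict Lemma \ref{lem:grid}.
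\end{proof}

\begin{thm}\label{thm:maps}
Let $X_1,\dots,X_n$ be orthogonal, let $S\sub G$ be almost closed and internal to $X_1\times\dots\times X_n$, and let $f\colon X_1\times\dots\times X_n\to S$ be definable. Then the domain of $f$ can be partitioned into finitely many boxes $U_1\times\dots\times U_n$, on each of which
\[f(x_1,\dots,x_n)=a_1(x_1)\cdots a_n(x_n)\,c.\]
Here $c\in S$, and the $a_i\colon U_i\to Sc^{-1}$ are definable maps whose images commute with each other.
\end{thm}

\begin{proof}
We may assume $n\geq2$. For each $i$, apply Proposition \ref{prop:flat} to $X_i$ and $\prod_{j\neq i}X_j$. All the resulting classes are finite unions of boxes. We can therefore partition the domain into finitely many non-empty boxes $U=U_1\times\dots\times U_n$ such that, for every $i$, all rectangles in $U_i\times\prod_{j\neq i}U_j$ are flat.

Fix such a box $U$ and a point $b\in U$. Let $x[i/z]$ denote the tuple $x$ with its $i$-th coordinate replaced by $z$. Put $c=f(b)$ and $a_i(z)=f(b[i/z])c^{-1}$. By \eqref{eq:flat2},
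\[f(x)=a_i(x_i)\,f(x[i/b_i])\qquad(x\in U).\]
Applying this for $i=1,\dots,n$ in turn gives the required formula. Now apply it, in both orders, to a point that agrees with $b$ outside two coordinates $i\neq j$. We get $a_i(x_i)a_j(x_j)c=a_j(x_j)a_i(x_i)c$.
\end{proof}

\section{Decomposition: general case}\label{sec:dec}

In this section $G$ is a definable group and $X_1,\dots,X_n$ are orthogonal.

\begin{prop}\label{prop:dec}
Let $S\sub G$ be almost closed and internal to $X_1\times\dots\times X_n$. Then $S\sub A_1\cdots A_n$ for some $X_i$-internal sets $A_i\sub S\cup SS^{-1}$.
\end{prop}

\begin{proof}
Replacing the $X_i$ by powers, we have a definable surjection $f$ from $X_1\times\dots\times X_n$ to $S$. Apply Theorem \ref{thm:maps} to it. For $i<n$ let $A_i$ be the union of the sets $a_i(U_i)$ over all the boxes, and let $A_n$ be the union of the sets $a_n(U_n)c$.
\end{proof}

Taking $S=G$ gives a decomposition of $G$. We now make the factors normal and commuting.

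\begin{lem}\label{lem:normal}
Suppose that $G$ is internal to $X_1\times\dots\times X_n$, and let $D\sub G$ be $X_i$-internal. Then $D\sub PF$, where $F\sub G$ is finite and $P\sub G$ is $X_i$-internal and invariant under conjugation.
\end{lem}

\begin{proof}
We may assume $n\geq2$. By Proposition \ref{prop:dec}, $G=AB$ with $A$ internal to $X_i$ and $B$ internal to $\prod_{j\neq i}X_j$. Enlarge $A$ so that $D\sub A$. The sets $A,B$ are orthogonal and $G$ is internal to $A\times B$, so Proposition \ref{prop:flat} applies to $f(a,b)=ba$. For this map, \eqref{eq:flat1} says that $a'a^{-1}$ commutes with $b^{-1}b'$.

Let $F\sub A$ and $F'\sub B$ be sets of representatives for the two partitions. Let $T$ be the union of the sets $UU^{-1}$, where $U$ ranges over the classes in $A$. Then $T$ is $X_i$-internal and $A\sub TF$. Take $t\in T$ and $g=ab\in G$, with $a\in A$ and $b\in B$, and let $b_0\in F'$ represent the class of $b$. Since $t$ commutes with $b_0^{-1}b$,
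\[gtg^{-1}=(ab_0)\,t\,(ab_0)^{-1}.\]
So the union $P$ of all conjugates of $T$ is a definable image of $A\times F'\times T$, and is $X_i$-internal.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be internal to $X_1\times\dots\times X_n$. Then $G=A_1\cdots A_n$ for some $X_i$-internal sets $A_i\sub G$. Moreover, there are $X_i$-internal sets $S_i\sub G$ such that:
\begin{enumerate}
\item $S_i$ contains $1$ and is closed under inversion and under conjugation by $G$;
\item $S_i$ and $S_j$ commute for $i\neq j$;
\item $G_0=S_1\cdots S_n$ is a definable normal subgroup of finite index in $G$;
\item every $X_i$-internal subset of $G$ is covered by finitely many translates of $S_i$.
\end{enumerate}
\end{thm}

\begin{proof}
The sets $A_i$ are given by Proposition \ref{prop:dec}. By Lemma \ref{lem:normal}, $A_i\sub P_iF_i$ with $F_i$ finite and $P_i$ an $X_i$-internal set, which we may enlarge so that it satisfies (1).

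Let $C_i$ be the centralizer of $P_i^*=\bigcup_{j\neq i}P_j$. It is a definable normal subgroup of $G$. Each element of $P_i$ induces a permutation of $P_i^*$ by conjugation. By Fact \ref{fact:orth}(3), applied to the graphs, only finitely many permutations arise. Hence $P_i$ meets finitely many cosets of $C_i$. Put
\[T_i=P_i^{(2)}\cap C_i.\]
If $p,p'\in P_i$ lie in the same coset, then $p\in T_ip'$. So finitely many right translates of $T_i$ cover $P_i$, and hence finitely many cover $A_i$. The sets $T_i$ are $X_i$-internal and satisfy (1). They satisfy (2) because $T_i\sub C_i$ and $T_j\sub P_j^{(2)}$.

Let $T=T_1\cdots T_n$. Since $gT_i=T_ig$ for all $g$, we obtain $G=TF$ for a finite set $F$. The set $T$ contains $1$ and is closed under inversion and conjugation. So the subgroup $G_0$ that it generates is normal, has finite index, and equals $T(F\cap G_0)$. The finite set $F\cap G_0$ is contained in some $T^{(r)}$. Thus
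\[G_0=T^{(r+1)}=T_1^{(r+1)}\cdots T_n^{(r+1)},\]
and the sets $S_i=T_i^{(r+1)}$ satisfy (1)--(3).

Finally, let $D\sub G$ be $X_i$-internal and $g\in F$. By Lemma \ref{lem:product}(2), there is a finite $F'$ with $Dg^{-1}\cap G_0\sub F'S_iF'=S_iF'F'$. Since $G=G_0F$, this proves (4).
\end{proof}

By (4), each $S_i$ is an approximate subgroup, and it is determined by $G$ and $X_i$ up to commensurability. Modulo the centre we obtain actual subgroups.

\begin{cor}\label{cor:centre}
In Theorem \ref{thm:main}, $G_0/Z(G_0)$ is the direct product of $n$ definable subgroups, the $i$-th of which is $X_i$-internal. In particular, an infinite non-abelian definably simple group is indecomposable.
\end{cor}

\begin{proof}
Let $Z=Z(G_0)$ and $N_i=\langle S_i\rangle$. If $g_i\in N_i$ and $g_1\cdots g_n\in Z$, then each $g_i$ lies in $Z\prod_{j\neq i}N_j$. So $g_i$ centralizes $N_i$ as well as the other $N_j$, and $g_i\in Z$. Hence $G_0/Z$ is the direct product of the groups $N_iZ/Z$. As $G_0=S_1\cdots S_n$, it follows that $N_iZ/Z$ is the image of $S_i$, so it is definable and $X_i$-internal.

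If $G$ is infinite, non-abelian and definably simple, then $G_0=G$ and $Z=1$, and only one direct factor can be non-trivial.
\end{proof}

\section{Locally definable groups}\label{sec:loc}

In this section $\CM$ is the disjoint union of structures $\CX_1,\dots,\CX_n$. It has a sort $X_i$ for the domain of each $\CX_i$, and no relations between different sorts. By induction on formulas, the $X_i$ are orthogonal, and every definable subset of $X_i^m$ is definable in $\CX_i$. Every definable set is internal to $X_1\times\dots\times X_n$.

\begin{defn}
A \textbf{locally definable set} is the union of a given increasing sequence of definable sets. The terms may lie in different sorts, with definable injections serving as inclusions. Its \textbf{definable subsets} are the definable subsets of the terms. A subset is \textbf{compatible} if its intersection with each term is definable, and \textbf{discrete} if all these intersections are finite. A map is \textbf{locally definable} if it restricts, on each term, to a definable map into a term. Locally definable groups are defined accordingly. Such a group is \textbf{definably generated} if some definable subset generates it.

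For a definable group $G$, we write $G\cong H/\Gamma$ if there is a locally definable homomorphism $H\to G$, with kernel $\Gamma$, which maps some definable subset onto $G$.
\end{defn}

An $X_i$-internal set is in definable bijection with a quotient of a power of $X_i$. So a locally definable group whose terms are $X_i$-internal may be regarded as a locally definable group in $\CX_i$.

\begin{thm}\label{thm:lattice}
Let $G$ be a group interpretable in the disjoint union of $\CX_1,\dots,\CX_n$.
\begin{enumerate}
\item There is a definable normal subgroup $G_0$ of finite index in $G$ such that
\[G_0\cong(G_1\times\dots\times G_n)/\Gamma,\]
where $G_i$ is a definably generated locally definable group in $\CX_i$, and $\Gamma$ is discrete, central and finitely generated. We can take $G_0=G$ if $G$ is abelian or has no proper definable subgroup of finite index.
\item There are definably generated locally definable groups $H_i$ in $\CX_i$, a compatible subgroup $H$ of finite index in $H_1\times\dots\times H_n$, and a discrete normal subgroup $\Delta$ of $H$, such that $G\cong H/\Delta$.
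\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $S_i$ and $G_0$ from Theorem \ref{thm:main}. If $G$ is abelian, take instead $S_i=A_i\cup A_i^{-1}\cup\{1\}$. These sets satisfy (1)--(3) of that theorem with $G_0=G$. Let $G_i=\bigcup_rS_i^{(r)}$, a normal subgroup of $G$ with $X_i$-internal terms. Form the external direct product $N=G_1\times\dots\times G_n$, and let $S=S_1\times\dots\times S_n$. Since the $G_i$ commute, the product map $\mu\colon N\to G_0$ is a locally definable homomorphism, and $\mu(S)=G_0$.

Let $\Gamma=\ker\mu$. It is discrete by Lemma \ref{lem:product}(1). If $(g_1,\dots,g_n)\in\Gamma$, then $g_i$ lies in $\prod_{j\neq i}G_j$ and so centralizes $G_i$. Thus $\Gamma$ is central.

Let $\Gamma_0$ be the subgroup generated by the finite set $\Gamma\cap S^{(3)}$. From $N=S\Gamma$ and $S=S^{-1}$ we get $S^{(2)}\sub S\Gamma_0$. As $S$ generates $N$, this gives $N=S\Gamma_0$. Hence $\Gamma=(\Gamma\cap S)\Gamma_0=\Gamma_0$.

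\smallskip
(2) We extend $\mu$ to a homomorphism from a finite extension of $N$ onto $G$. Choose a free group $\Lambda$ of finite rank and a homomorphism $\theta\colon\Lambda\to G$ with $\theta(\Lambda)G_0=G$. Let $\Lambda$ act on each $G_i$ by conjugation through $\theta$, and put $E=N\rtimes\Lambda$. Then $\mu$ and $\theta$ define a surjective homomorphism $\pi\colon E\to G$. Each $e\in E$ acts on the factor $G_i$ of $N$ as conjugation by $\pi(e)$.

In particular, $K=\ker\pi$ centralizes $N$. We have $K\cap N=\Gamma$, and $NK=\pi^{-1}(G_0)$ has finite index in $E$. So $K/\Gamma\cong NK/N$ is a finite index subgroup of $\Lambda$, and is free of finite rank. Since $\Gamma$ is central in $K$, it is a direct factor of $K$. Consequently $\overline K=K/[K,K]$ is a finitely generated abelian group into which $\Gamma$ embeds.

The finite group $E/NK$ acts on $\overline K$ by conjugation and preserves $\Gamma$. By Maschke's theorem, $\Gamma\otimes\Q$ has an invariant complement in $\overline K\otimes\Q$. Take its preimage in $\overline K$, and multiply it by the order of the torsion subgroup of $\overline K$. We obtain an invariant torsion-free subgroup $\overline L$ such that $\overline L\cap\Gamma=0$ and $\overline L+\Gamma$ has finite index in $\overline K$. The preimage $L$ of $\overline L$ in $K$ is normal in $E$ and meets $N$ trivially, and $L\Gamma$ has finite index in $K$.

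Put $H=E/L$. It contains $N$ as a normal subgroup of finite index, and each $G_i$ is normal in $H$. The map $\pi$ induces a surjection $H\to G$ extending $\mu$, whose kernel $\Delta=K/L$ is a finite union of cosets of $\Gamma$.

Choose a finite set $R$ of coset representatives of $N$ in $H$, and identify $H$ with $N\times R$. The group law is determined by that of $N$, by finitely many constants, and by the actions of the elements of $R$ on the $G_i$. These actions are conjugations in $G$, so they are locally definable. Hence $H$ and the map $H\to G$ are locally definable, $S\times R$ maps onto $G$, and $\Delta$ is discrete.

In the same way, $H_i=H/\prod_{j\neq i}G_j$ is a locally definable group on $G_i\times R$. It is definably generated and its terms are $X_i$-internal. The diagonal map $H\to H_1\times\dots\times H_n$ is injective. Its image is a finite union of cosets of $G_1\times\dots\times G_n$, so it is compatible and has finite index.
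\end{proof}

\begin{rem}
Suppose that $G$ is definable without imaginaries and that $X_i$ is infinite. Then each $X_i$-internal subset of $G$ has finite projection to the other sorts. As in the proof of \cite[Theorem 9.2]{BEM}, coding these projections by points of $X_i$ places $G_i$ and $H_i$ inside a power of $X_i$, so no imaginaries are needed.
\end{rem}

\begin{rem}
Part (2) characterizes the interpretable groups. Indeed, suppose that $H$ is locally definable, $\Delta$ is discrete and normal, and $H=D\Delta$ with $D$ definable. Equality and multiplication modulo $\Delta$ involve, on $D$, only the finite sets $\Delta\cap D^{-1}D$ and $\Delta\cap D^{-1}DD$. So $H/\Delta$ is interpretable (compare \cite{EP}).
\end{rem}

The words ``of finite index'' cannot be removed from Theorem \ref{thm:lattice}.

\begin{exa}\label{exa:index}
Let $R_1,R_2$ be the sorts of the disjoint union of two copies of $(\R,+,<)$. Let $G=(R_1\times R_2)\rtimes\{\pm1\}$, where $-1$ acts by $v\mapsto-v$. We claim that there is no surjective locally definable homomorphism $G_1\times G_2\to G$ with $G_i$ locally definable in $R_i$.

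Otherwise $G=N_1N_2$, where $N_1,N_2$ are commuting subgroups and $N_i$ is a countable union of $R_i$-internal sets. One of them, say $N_1$, contains an element $h\notin R_1\times R_2$. The centralizer of $h$ is $\{1,h\}$, so $N_2\sub N_1$ and $G=N_1$. But each $R_1$-internal set meets the uncountable subgroup $\{0\}\times R_2$ in a finite set, a contradiction.
\end{exa}

\section{Indecomposable factors}\label{sec:prime}

We return to an arbitrary structure $\CM$.

\begin{defn}
A \textbf{factorization} of length $n$ of an infinite definable group $G$ is a tuple of infinite orthogonal definable subsets $A_1,\dots,A_n$ with $G=A_1\cdots A_n$.
\end{defn}

Recall that an \emph{inp-pattern of depth $n$} in $G$ consists of $n$ infinite, uniformly definable families of subsets of $G$ with two properties. Each family is $k$-inconsistent for some $k$, and any choice of one set from each family has non-empty intersection. If $G$ has finite \emph{burden}, the depths of such patterns are bounded (see \cite{Chernikov}).

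\begin{thm}\label{thm:prime}
Let $G$ be an infinite definable group.
\begin{enumerate}
\item $G$ has a factorization into indecomposable sets if and only if the lengths of its factorizations are bounded. This is the case if $G$ has finite burden.
\item A factorization has indecomposable factors if and only if it has maximal length. Any two such factorizations agree up to order and bi-internality of the factors.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A_1,\dots,A_n$ be a factorization of maximal length. We show that each $A_i$ is indecomposable. The sets $A_i^{(m)}$ are $A_i$-internal, so $A_i$ is almost closed by Lemma \ref{lem:product}(2). Suppose that $A_i$ is internal to $X\times Y$, with $X,Y$ orthogonal. Proposition \ref{prop:dec} gives $A_i\sub A'A''$, where $A'$ is $X$-internal, $A''$ is $Y$-internal, and both are $A_i$-internal. Then
\[G=A_1\cdots A_{i-1}\,A'A''\,A_{i+1}\cdots A_n,\]
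and these $n+1$ sets are orthogonal by Fact \ref{fact:orth}. By maximality, $A'$ or $A''$ is finite. So $A_i$ is internal to $Y$ or to $X$.

Conversely, let $A_1,\dots,A_n$ be a factorization into indecomposable sets, and let $B_1,\dots,B_m$ be any factorization. Each $A_i$ is internal to $B_1\times\dots\times B_m$. Using indecomposability repeatedly, it is internal to some $B_{\sigma(i)}$. If an index $j$ were not in the image of $\sigma$, then $G$, and hence $B_j$, would be internal to $\prod_{l\neq j}B_l$, and $B_j$ would be finite. So $\sigma$ is surjective and $m\leq n$. Thus $n$ is the maximal length.

If $m=n$, then $\sigma$ is a permutation. By the first paragraph the $B_j$ are indecomposable, so each $B_j$ is internal to some $A_{\tau(j)}$. Then $A_i$ is internal to $A_{\tau\sigma(i)}$, which forces $\tau\sigma(i)=i$. Hence $A_i$ and $B_{\sigma(i)}$ are bi-internal.

Finally, given any factorization $A_1,\dots,A_n$, consider for each $i$ the family
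\[\bigl(A_1\cdots A_{i-1}\,a\,A_{i+1}\cdots A_n\mid a\in A_i\bigr).\]
By Lemma \ref{lem:product}(1), these families are $k$-inconsistent for some $k$. The sets indexed by $a_1,\dots,a_n$ all contain $a_1\cdots a_n$. So we have an inp-pattern of depth $n$, and $n$ is at most the burden of $G$.
\end{proof}

\begin{rem}
An infinite definable group is a product of orthogonal cohesive subsets if and only if it is internal to a finite product of cohesive sets. One direction is clear. For the other, we may assume that the given cohesive sets are infinite, and we group them into non-orthogonality classes as in \cite[Lemma 8.6]{BEM}. The products over the classes are orthogonal, and they are cohesive by \cite[Proposition 3.3]{BEM}. Now apply Theorem \ref{thm:main}, and recall that sets internal to cohesive sets are cohesive \cite[Proposition 3.2]{BEM}.
\end{rem}

\section{Questions}\label{sec:questions}

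Our results answer six of the seven questions in \cite[Section 10]{BEM}. Question 1 has a positive answer by Theorem \ref{thm:main}. So does Question 7, on definable subgroups of a decomposable group, because such a subgroup is again internal to $X_1\times\dots\times X_n$. Question 3, on removing commutativity, is answered by Theorem \ref{thm:lattice} and Example \ref{exa:index}. Questions 2, 4 and 5 have negative answers, by Examples \ref{exa:simple}, \ref{exa:geometric} and \ref{exa:pair} respectively. We leave the following open.

\begin{enumerate}
\item (Question 6 of \cite{BEM}.) Suppose that every definable subset of $X\times Y$ is a finite union of boxes. Without any saturation assumption, must $X$ and $Y$ be orthogonal?
\item Suppose that $G=X\times Y$ as a set, and that the graph of multiplication is a union of $k$ boxes. What are the best bounds, in terms of $k$, for the index of $G_0$ and the number of generators of $\Gamma$?
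\end{enumerate}

\section{Appendix}

That indecomposable sets need not be cohesive was observed by Mennuni, as reported in \cite{BEM}. The first example shows that this happens for groups of finite Morley rank.

\begin{exa}\label{exa:pair}
Let $V$ be a vector space over $\F_2$ with a predicate for an infinite subspace $W$ of infinite index, and add $V/W$ as a sort. Choosing a complement of $W$, we see that this structure is definable in the disjoint union of the vector spaces $W$ and $V/W$. So it has finite Morley rank, and $W$ is orthogonal to $V/W$. Both sets are infinite and $V$-internal, so $V$ is not cohesive.

By quantifier elimination, every definable subset of $V$ is a boolean combination of points and cosets of $W$. If it is infinite, it contains all but finitely many points of some coset, so $W$ is internal to it. Hence no two infinite definable subsets of $V$ are orthogonal, and $V$ is indecomposable by Theorem \ref{thm:prime}.

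If $V$ were a sum of orthogonal cohesive subsets, it would be internal to the only infinite one, and so would be cohesive. Thus $V$ is not such a sum. Moreover, $W\times V/W$ is internal to the indecomposable set $V$ and is not indecomposable.
\end{exa}

\begin{exa}\label{exa:infinite}
Let $G=\bigoplus_{i\geq1}V_i$, where each $V_i$ is an infinite vector space over $\F_2$, in the language of groups with the projections onto the $V_i$. Put $R_m=\bigoplus_{i>m}V_i$. Any formula mentions only the first $N$ projections, for some $N\geq m$, and this reduct is definable in the disjoint union of $V_1,\dots,V_N,R_N$. It follows that $V_1,\dots,V_m,R_m$ are orthogonal. So $G$ has factorizations of every length, and by Theorem \ref{thm:prime} it has none into indecomposable sets.
\end{exa}

\begin{exa}\label{exa:simple}
A simple group need not be cohesive. Expand the field $\C$ by disjoint infinite subsets $P_1,P_2$ of a transcendence basis $B$. The parameters of a definable set $D\sub P_1^k\times P_2^l$ are algebraic over a finite $B_0\sub B$. Each element of $\mathrm{Sym}(P_1\setminus B_0)\times\mathrm{Sym}(P_2\setminus B_0)$ extends to an automorphism fixing these parameters. So $D$ is a union of orbits of this group. There are finitely many orbits and each is a box, so $P_1,P_2$ are orthogonal. Both are infinite and internal to $\mathrm{PSL}_2(\C)$, which is therefore not cohesive.
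\end{exa}

\begin{exa}\label{exa:geometric}
A group of dimension one in a geometric theory need not be cohesive. Consider the finite structures partitioned into a vector space $V$ over $\F_2$ and two sets $A,B$, with an arbitrary relation $R\sub(A\cup B)\times V$. Their Fra\"iss\'e limit is $\aleph_0$-categorical and eliminates quantifiers. By strong amalgamation, the algebraic closure of a set $C$ is the union of $C$ and the span of $C\cap V$. So the theory is geometric and $V$ has dimension one. Quantifier elimination shows that $A$ and $B$ are orthogonal, while $R$ shows that neither is orthogonal to $V$.
\end{exa}

\end{document}
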